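# Fat-tailed options: residual risk and smile at every strike

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, to leading order, the residual risk of an optimally hedged call for any law of i.i.d. price increments with zero mean and finite variance. No higher moment is needed near the money, and for power-law tails the same formula holds uniformly over all strikes. Under the inverse cubic law the risk grows as the square root of the number of steps, with a closed-form constant. A premium proportional to the residual standard deviation multiplies the far wings of the implied volatility smile by $\sqrt2$, whatever the risk aversion.

## 1 Introduction

Black and Scholes [1] showed that an option on a continuously traded lognormal asset can be hedged perfectly. When trading is discrete and prices jump, some risk survives every strategy. Bouchaud and Sornette [2] and Bouchaud, Iori and Sornette [3] minimised its variance and proposed to charge for what remains; see [4] for the general theory.

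For independent increments the minimum has exact representations [3, 5], including ones specific to Student laws [6], but these must be evaluated numerically. Its size is understood through expansions around the Gaussian case [7–11]. The closest to our problem is that of Černý, Denkl and Kallsen [10], who express the risk through skewness and kurtosis, for smooth payoffs and log-returns with five moments. Two questions are left open:

- Measured tail exponents are close to 3 [12]. The kurtosis is then infinite, and so is the leading term of the expansions. Taleb [13] has argued that dynamic hedging removes no risk in this situation.
- The expansions are made at fixed moneyness. They do not describe far strikes, where fat tails matter most.

We answer both questions, with two main results:

- One asymptotic formula gives the residual risk for every finite-variance law. For power-law tails its relative error tends to zero uniformly in the strike. It plays for hedging risk the role that Nagaev's theorem [14] plays for tail probabilities.
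- The smile produced by the pricing rule of [3] is determined at every strike.

We use the additive model of [3], with zero interest rate and zero drift. Time is counted in steps, and prices are measured from the spot in one-step standard deviations. The price is $S_k=X_1+\dots+X_k$, with natural filtration $(\mathcal F_k)$. The $X_k$ are independent copies of $X$, where $EX=0$ and $EX^2=1$. We assume that the support of $X$ has at least three points, since otherwise the market is complete.

A bank sells a call of strike $K$ and maturity $N$ at the price $\mathcal C$. During step $k$ it holds $\phi_k\in L^2(\mathcal F_{k-1})$ shares. Its wealth balance is

$$\Delta W=\mathcal C-(S_N-K)_+ +\sum_{k=1}^N\phi_kX_k .\tag{1}$$

The residual risk and the risk-corrected price are

$$R=\min_\phi\operatorname{Var}\Delta W,\qquad \mathcal C_\lambda=E(S_N-K)_+ +\lambda\sqrt R .\tag{2}$$

Section 2 states the results. All proofs are in the Technical sheet.

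## 2 Residual risk and its price

### 2.1 A formula for arbitrary increments

Let $Z$ be standard normal, with distribution function $\Phi$, and let $Y=\sqrt N Z$. Put

$$a=K/\sqrt N,\qquad \mathcal P=P(Y>K),\qquad \omega=\mathcal P(1-\mathcal P).$$

Write $m_j=EX^j$, $m_4(L)=E[X^4;|X|\le L]$ and $\bar F(x)=P(X>x)$. Define

$$G_z(x)=\tfrac12(x+z-K)_+^2-\tfrac12(x-K)_+^2-z(x-K)_+,$$

$$v(z)=\operatorname{Var}G_z(Y),\qquad \Lambda=E\,v(X).\tag{3}$$

By Itô's isometry, $v(z)$ is the mean square loss that a jump $z$ causes to a delta hedger in a Gaussian market, integrated over the date of the jump. As in Hall's leading-term approach to the central limit theorem [15], we keep the whole functional $\Lambda$ and do not expand it in moments.

For far strikes we need a tail condition:

**(T)** $\bar F$ is regularly varying with index $-\mu$, where $\mu>2$, and $E|X|^{2+\delta}<\infty$ for some $\delta\in(0,2)$.

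**Theorem 1.** *Let $\gamma=(1+m_3^2)/4$ if $m_4<\infty$, and $\gamma=0$ otherwise. As $N\to\infty$,*

$$R=(1+o(1))\,(\Lambda-\gamma\,\omega).\tag{4}$$

*For every law of $X$ and every fixed $A$, this holds uniformly in $|K|\le A\sqrt N$. Under (T) it also holds uniformly in $K\ge0$.*

Put–call parity exchanges $(X,K)$ with $(-X,-K)$. So if $-X$ also satisfies (T), possibly with another exponent, then (4) is uniform over all real $K$. Lattice laws are allowed throughout.

**Corollary 2.** *The following hold uniformly in $|K|\le A\sqrt N$.*

*(i) $R\asymp E[X^2\min(X^2,N)]$. Hence $R=o(N)$ always, and $R$ is bounded if and only if $m_4<\infty$. In that case $R\sim(m_4-1-m_3^2)\,\omega/4$.*

*(ii) Suppose that $P(|X|>x)$ is regularly varying with index $-\mu$, where $2<\mu<4$, and that $\bar F(x)/P(|X|>x)\to c$. Then*

$$R\sim\Psi(a)\,N^2P(|X|>\sqrt N),\qquad \Psi(a)=\mu\int_0^\infty\frac{cV_a(z)+(1-c)V_a(-z)}{z^{1+\mu}}\,dz,\tag{5}$$

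*where $V_a$ is the function $v$ for $N=1$ and $K=a$.*

The finite-kurtosis limit in (i) has the form known from [8–10]. The new content is the case of infinite kurtosis and the uniformity in the strike.

### 2.2 Illustration: the inverse cubic law

For $\mu=3$ the at-the-money constant does not depend on $c$, and equals

$$\Psi(0)=\frac{1+5\sqrt2+6\log2-7\log(1+\sqrt2)}{4\sqrt{2\pi}}\approx0.604 .\tag{6}$$

The unit-variance Student law with three degrees of freedom has $P(|X|>x)\sim4/(3\pi x^3)$. It therefore gives $R\sim 0.26\sqrt N$, with the constant rounded. For Gaussian increments, $R\to1/8$. Without hedging, the variance is about $0.34N$ in both cases.

### 2.3 Far strikes and the smile

The formula simplifies if the left tail is not the heavier one:

**(B)** Condition (T) holds, and $P(X<-x)=O(\bar F(x))$ as $x\to\infty$.

Let $J=N\,E(X-K)_+^2$. Let $\kappa_N=m_4-1-m_3^2$ if $m_4<\infty$, and $\kappa_N=m_4(\sqrt N)$ otherwise.

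**Corollary 3.** *Under (B), as $N\to\infty$ and $a\to\infty$ at any relative speed,*

$$R\sim\tfrac14\kappa_N\,\omega+J .\tag{7}$$

*In particular, if $a^2=y\log N$ with $y>0$ fixed, then $R/\operatorname{Var}(S_N-K)_+$ tends to $0$ for $y<\mu-2$ and to $1$ for $y>\mu-2$.*

Thus the claim of [13] holds, asymptotically, beyond the strike $\sqrt{(\mu-2)N\log N}$, and fails below it. The term $J$ dominates the risk as soon as $y>\max(\mu-4,0)$, whereas the fair price remains Gaussian up to $y=\mu-2$. Between these thresholds an option has a Gaussian fair price, but its residual risk comes from a single jump.

Define the implied normal volatility $\sigma_\lambda$ by $E(\sigma_\lambda Y-K)_+=\mathcal C_\lambda$. Put $\mathcal L=-\log(N\bar F(K))$.

**Theorem 4.** *Assume (B) and fix $\lambda>0$. As $N\to\infty$, uniformly in $K\ge\sqrt N$,*

$$\sigma_0^2\sim\max\Big\{1,\frac{a^2}{2\mathcal L}\Big\},\qquad \sigma_\lambda^2\sim\max\Big\{1,\ \frac{2a^2}{a^2+4\log K},\ \frac{a^2}{\mathcal L}\Big\}.\tag{8}$$

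*Consequently $\sigma_\lambda/\sigma_0\to\sqrt2$ uniformly on the whole wing $a^2\ge2\mathcal L$.*

The first formula combines Nagaev's theorem with the usual passage from tails to wings [16]. The second requires Theorem 1. For $a^2=y\log N$ it reads

$$\sigma_\lambda^2\to\max\Big\{1,\ \frac{2y}{y+2},\ \frac{2y}{\mu-2}\Big\}.$$

The middle branch is visible exactly when $\mu>6$, on the interval $2<y<\mu-4$.

### 2.4 Trading frequency and choice of hedge

**Proposition 5.** *Let $|K|\le A\sqrt N$ and $N\to\infty$.*

*(i) Let $R^{(\tau)}$ be the minimal risk when the position is changed only every $\tau$ steps, where $\tau$ divides $N$ and $\tau=o(N)$. Then $R^{(\tau)}-R=(1+o(1))(\tau-1)\,\omega/2$.*

*(ii) If $m_4=\infty$, the Gaussian delta $\phi_k=\Phi\big((S_{k-1}-K)/\sqrt{N-k+1}\big)$ gives $\operatorname{Var}\Delta W\sim R$.*

*(iii) Under the assumptions of Corollary 2(ii), the optimal strategy satisfies $(\Delta W-E\Delta W)/\sqrt R\to0$ in probability.*

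Part (i) extends the "time step equivalent of jumps" of [10] to infinite kurtosis. This time is $2R/\omega$, which is of order $N^{2-\mu/2}$ for a pure power tail with $2<\mu<4$.

Parts (ii) and (iii) qualify two statements of [3] at long maturities. With infinite kurtosis, the relative advantage of the optimal hedge over the Gaussian delta disappears. With $2<\mu<4$, the premium $\lambda\sqrt R$ does not hold the probability of loss at a fixed level: that probability tends to zero for every $\lambda>0$.

## 3 Conclusion

To leading order, the residual risk of a call is a Gaussian variance averaged over the law of one increment, with a correction when the kurtosis is finite. This formula covers the kurtosis regime, the anomalous growth for $2<\mu<4$, the far strikes, and the crossovers between them. It also fixes the shape of the risk-corrected smile.

The results are asymptotic, and no rate of convergence is claimed. Drift, dependent increments and infinite variance are not treated.

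## Technical sheet

### A. Conventions and quoted results

It suffices to prove the uniform statements along sequences $K=K_N$. After passing to a subsequence, one of two cases holds:

- the *central case*, where $a$ has a finite limit;
- the *wing case*, where $a\to+\infty$ and (T) holds.

Inequalities are meant for large $N$. Constants $C$ may depend on the law of $X$ and on the sequence, but not on $N,z,t,\ell,L$. Let $p=P(S_N>K)$. In the central case, $J$ is to be read as $0$ in parts B–D.

Under (T), the theorems of Karamata and Potter [17] give

$$J\asymp NK^2\bar F(K),\qquad E[X^s;X>x]\asymp x^s\bar F(x),\qquad \bar F(y)\le C(x/y)^{\mu+1}\bar F(x),\tag{I.1}$$

for fixed $0<s<\mu$, for $K,x\ge1$ and for $0<y\le x$. Nagaev's theorem [14, Theorem 1.9] states that under (T), uniformly in $x\ge\sqrt N$,

$$P(S_N>x)\sim P(Y>x)+N\bar F(x).\tag{I.2}$$

### B. The risk as a squared norm

For a Borel function $h$ of at most linear growth, set

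$$\mathsf s_yh=h(\cdot+y),\qquad \Pi_kh=E[h(S_{N-1})\mid\mathcal F_{k-1}],\qquad \|h\|^2=\sum_{k=1}^NE(\Pi_kh)^2 .$$

This is a Hilbert seminorm. It satisfies $\|h\|\le\|g\|$ when $|h|\le g$, and $\|h\|^2\le N\,Eh(S_{N-1})^2$ by Jensen's inequality.

Let $X,X'$ be independent copies of the increment, independent of the walk. The variable $E[H(S_N)\mid\mathcal F_k]$ is $\Pi_k\mathsf s_yH$ evaluated at $y=X_k$. Orthogonality of martingale differences therefore gives

$$\operatorname{Var}H(S_N)=\tfrac12E\|\mathsf s_XH-\mathsf s_{X'}H\|^2 .\tag{I.3}$$

Let $f(x)=(x-K)_+$ and $f'(x)=\mathbf 1\{x>K\}$, and put

$$T_z=\mathsf s_zf-f-zf' .$$

For $z>0$, $T_z(x)$ equals $x-K+z$ on $(K-z,K]$. For $z<0$, it equals $K+|z|-x$ on $(K,K+|z|)$. It vanishes elsewhere. Thus $0\le T_z\le|z|$, and $G_z$ is its primitive, increasing from $0$ to $z^2/2$.

Regress each martingale difference of $f(S_N)$ on $X_k$. As in [2, 3], this gives the optimal strategy, and

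$$\operatorname{Var}\Delta W=R+\sum_kE(\phi_k-\phi_k^*)^2,\qquad \phi_k^*=\Pi_k\,E[X\mathsf s_Xf]=\Pi_k\big(f'+E[XT_X]\big).\tag{I.4}$$

For a function-valued $U$ depending on $X$, let

$$\rho(U)=E\|U\|^2-\|EU\|^2-\|E[XU]\|^2 .$$

This is the squared distance from $U$ to the affine functions of $X$. The same regression gives

$$R=\rho(\mathsf s_Xf)=\rho(T_X).\tag{I.5}$$

### C. Reduction to a single date

The aim is to replace $\|T_z\|^2$, which involves all dates, by $v(z)$. We first bound it on both sides by variances at maturity.

For $\ell>0$ let

$$\theta_\ell=\tfrac12E[(X-X')^2;\,|X|\vee|X'|\le\ell].$$

Then $\theta_\ell\uparrow1$. Fix $\ell_0$ with $\theta_{\ell_0}\ge\frac12$. Let $H^+$ and $H^-$ be the primitives, vanishing at $-\infty$, of $\sup_{|t|\le\ell}\mathsf s_tT_z$ and $\inf_{|t|\le\ell}\mathsf s_tT_z$. Put $e(y)=\|\mathsf s_yG_z-G_z\|^2$.

**Lemma A.** *For all real $t$ and $z$,*

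$$\theta_\ell\|\mathsf s_tT_z\|^2\le\operatorname{Var}H^+(S_N+t),$$

$$\operatorname{Var}H^-(S_N)\le\|T_z\|^2+2E[e(X);\,|X|\vee|X'|>\ell].$$

*Each of $H^\pm$ differs from one of $\mathsf s_{\pm\ell}G_z$ by at most $2\ell|z|\mathbf 1\{x>K-\ell\}$.*

*Proof.* For $-\ell\le y'\le y\le\ell$,

$$0\le\mathsf s_yH^--\mathsf s_{y'}H^-\le(y-y')T_z\le\mathsf s_yH^+-\mathsf s_{y'}H^+ .$$

For any $y,y'$, the increment of $H^-$ is dominated by that of $G_z$, so $\frac12\|\mathsf s_yH^--\mathsf s_{y'}H^-\|^2\le e(y)+e(y')$. Inserting these bounds in (I.3) gives the two inequalities.

The function $T_z$ is monotone on one side of $K$ and zero on the other. Outside $[K-\ell,K+\ell]$, each envelope therefore coincides with one fixed shift $\mathsf s_{\pm\ell}T_z$. Inside that interval, all these functions lie in $[0,|z|]$. Integration gives the last claim. ∎

In the central case, call every $z$ *admissible*, and put $r=\infty$ and $\eta=0$. In the wing case, call $z$ admissible if $z\le K/2$, and put

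$$r=\frac{\sqrt N}{\log N},\qquad \eta(z)=|z|^{2+\delta}K^{-\delta}(\log N)^{\mu+1}J .$$

In the wing case $E\eta(X)=o(J)$, since $K\ge\sqrt N$. In both cases let $B(z)=v(z)+z^2p+\eta(z)$.

**Lemma B.** *Uniformly over admissible $z$:*

1. *$\operatorname{Var}G_z(S_N+t)=(1+o(1))v(z)+O(\eta(z))$ for each fixed $t$;*
2. *$\|\mathsf s_tT_z\|^2\le CB(z)$ for all real $t\le r$;*
3. *$E[e(X);X>r]\le C\eta(z)$.*

*Moreover $P(S_N+t>K)\sim p$ for each fixed $t$.*

*Proof in the central case.* The last claim is the central limit theorem, and claim 3 is empty. For $z\ne0$ let

$$m=|z|\min(|z|,\sqrt N),\qquad g(\xi)=\frac{G_z(\sqrt N\xi)-G_z(K)}{m}.$$

The function $g$ is nondecreasing, with $|g(\xi)|\le1+|\xi-a|$ and $g(a+1)-g(a-1)\ge\frac12$. Hence

$$v(z)\asymp z^2\min(z^2,N).\tag{I.6}$$

Take any sequence $g_N$ of such functions. By Helly's theorem, it converges pointwise along a subsequence to a monotone function $g_\infty$. Couple $\xi_N=(S_N+t)/\sqrt N$ with $Z$ so that $\xi_N\to Z$ almost surely and in $L^2$. Since $g_\infty$ has countably many discontinuities, both $g_N(\xi_N)$ and $g_N(Z)$ tend to $g_\infty(Z)$ almost surely. The linear bound upgrades this to convergence in $L^2$. With (I.6), this proves claim 1.

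The function $G_z$ is $|z|$-Lipschitz and has range $[0,z^2/2]$. So $\operatorname{Var}G_z(S_N+t)\le m^2$ for every $t$. Since $p$ is bounded away from zero, Lemma A with $\ell=\ell_0$ gives claim 2.

*Proof in the wing case.* Uniformly in $x\ge K/2$ and $|t|\le2r$,

$$P(Y+t>x)=(1+o(1))P(Y>x)+o(\bar F(x)).\tag{I.7}$$

Indeed, for $x\le\sqrt N(\log N)^{3/4}$ the ratio of the two Gaussian tails tends to one, because $xt/N\to0$. For larger $x$, both are at most $e^{-x^2/8N}=o(\bar F(x))$. Also $\bar F(x-t)\sim\bar F(x)$. By (I.2), in the same range,

$$P(S_N+t>x)\sim P(Y>x)+N\bar F(x).\tag{I.8}$$

This proves the last claim.

For admissible $z$, the function $G_z^2$ is continuous and nondecreasing, and it vanishes on $(-\infty,K/2]$. It is at most $\min(z^4,z^2x^2)\le|z|^{2+\delta}|x|^{2-\delta}$. By (I.1),

$$N\,EG_z(X)^2\le C|z|^{2+\delta}K^{-\delta}J .\tag{I.9}$$

Integrating (I.8) against $d(G_z^2)$ gives, uniformly in $|t|\le2r$,

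$$EG_z(S_N+t)^2=(1+o(1))EG_z(Y)^2+O(\eta(z)).$$

The probabilities that $S_N+t$ or $Y$ exceeds $K/2$ tend to zero. By Cauchy–Schwarz, these second moments are therefore equivalent to the variances, which proves claim 1.

For $t\le r$, Lemma A with $\ell=\ell_0$ and the monotonicity of $H^+$ give

$$\|\mathsf s_tT_z\|^2\le2EH^+(S_N+r)^2\le4EG_z(S_N+r+\ell_0)^2+Cz^2p\le CB(z).$$

This is claim 2.

For $y>0$ we have $e(y)\le\|\mathsf s_yG_z\|^2\le N\,EG_z(S_{N-1}+y)^2$. Thus

$$E[e(X);X>r]\le N\int P(S_N>x,\ X_N>r)\,d(G_z^2)(x).$$

For $x\ge K/2$, by (I.2), the probability under the integral is at most

$$\bar F(x/2)+\bar F(r)P(S_{N-1}>x/2)\le\bar F(x/2)+2\bar F(r)\big[e^{-x^2/8N}+N\bar F(x/2)\big].$$

Markov's inequality gives $N\bar F(r)\to0$, and (I.1) gives $\bar F(r)\le C(\log N)^{\mu+1}(x/\sqrt N)^{\mu+1}\bar F(x)$. The probability is therefore at most $C(\log N)^{\mu+1}\bar F(x)$. Claim 3 now follows from (I.9). ∎

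**Lemma C.** *For each $\varepsilon>0$ there is $C_\varepsilon$ such that, for large $N$ and all admissible $z$,*

$$\big|\|T_z\|^2-v(z)\big|\le\varepsilon v(z)+C_\varepsilon\big(z^2p+\eta(z)\big).$$

*Proof.* We have $\mathsf s_yG_z-G_z=\int_0^y\mathsf s_tT_z\,dt$. By Minkowski's inequality and Lemma B(2), $e(y)\le Cy^2B(z)$ for $y\le r$. With Lemma B(3), the error term in Lemma A is at most

$$C\,B(z)\,E[X^2;\,|X|\vee|X'|>\ell]+C\eta(z).$$

Choose $\ell$ so large that this expectation and $1-\theta_\ell$ are small compared with $\varepsilon$. For this fixed $\ell$, Lemmas A and B show that both $H^+(S_N)$ and $H^-(S_N)$ have standard deviation

$$(1+o(1))\sqrt{v(z)}+O\big(\ell|z|\sqrt p+\sqrt{\eta(z)}\big).$$

Square this, bound the cross term by $2uw\le\varepsilon'u^2+w^2/\varepsilon'$ with $\varepsilon'$ small, and apply the two inequalities of Lemma A. ∎

It remains to treat $z>K/2$ in the wing case. Considering $x\le K$ and $x>K$ separately, one finds

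$$|T_z(x)-(z-K)_+|\le2z|x|/K .$$

A constant function $c$ has norm $\sqrt N|c|$, so

$$\big|\|T_z\|-\sqrt N(z-K)_+\big|\le2z\sqrt N/a .$$

The same bound holds with $\sqrt{v(z)}$ in place of $\|T_z\|$. To see this, apply the Gaussian Poincaré inequality to $G_z(Y)-(z-K)_+Y$. Since $N\,E[X^2;X>K/2]=O(J)$ and $a\to\infty$,

$$E[\|T_X\|^2;X>K/2]\sim E[v(X);X>K/2]\sim J .\tag{I.10}$$

### D. Proof of Theorem 1

**Orders of magnitude.** For $|z|\le L$, $G_z$ lies between $\frac{z^2}2\mathbf 1\{x>K+L\}$ and $\frac{z^2}2\mathbf 1\{x>K-L\}$. Using (I.7) in the wing case, we obtain for fixed $L$

$$v(z)=z^4\big(\omega/4+o(\omega+J)\big)\quad\text{uniformly in }|z|\le L.\tag{I.11}$$

With (I.10), this gives $\Lambda\ge m_4(L)\,\omega/4+J-o(\omega+J)$ for every $L$. There are three consequences.

- We have $\omega+J=O(\Lambda)$. Also $p=O(\omega)+o(\Lambda)$, by (I.2) or the central limit theorem.
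- If $m_4=\infty$, then $\omega+p=o(\Lambda)$.
- If $m_4<\infty$, then $\limsup m_4\omega/(4\Lambda)\le1$. Moreover $m_4-1-m_3^2=E(X^2-1-m_3X)^2>0$, because the support has at least three points. Hence $\Lambda-\gamma\omega\asymp\Lambda$.

It is therefore enough to prove $R=\Lambda-\gamma\omega+o(\Lambda)$.

Lemma C and (I.10) give, for fixed $L\ge0$ and $\varepsilon>0$,

$$\big|E[\|T_X\|^2-v(X);|X|>L]\big|\le\varepsilon\Lambda+C_\varepsilon\,p\,E[X^2;|X|>L]+o(\Lambda).\tag{I.12}$$

In particular $E\|T_X\|^2=O(\Lambda)$. If $V$ vanishes on $\{|X|\le L\}$, Cauchy–Schwarz gives

$$\|EV\|^2+\|E[XV]\|^2\le E[1+X^2;|X|>L]\;E\|V\|^2 .\tag{I.13}$$

**Infinite kurtosis.** Here $p=o(\Lambda)$, so (I.12) with $L=0$ gives $E\|T_X\|^2\sim\Lambda$. By Lemma B(2) and (I.11), $\sup_{|z|\le L}\|T_z\|^2=o(\Lambda)$ for fixed $L$. Split $T_X$ at $|X|=L$, apply (I.13) to the outer part, and let $L\to\infty$. This gives

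$$\|ET_X\|^2+\|E[XT_X]\|^2=o(\Lambda).\tag{I.14}$$

By (I.5), $R\sim\Lambda$.

**Finite kurtosis.** Bounded increments now contribute to the leading order, and lattice effects must be controlled.

Call a *profile* a bounded, compactly supported Borel function of $x-K$ that does not otherwise depend on $N$. Since $T_z+T_{-z}=(z-|x-K|)_+$ for $z>0$, Lemma B(2) shows that

$$\|h\|\le C_c\sup|h|\,\sqrt\Lambda\quad\text{if $h$ is supported in }[K-c,K+c].\tag{I.15}$$

Call a profile *negligible* if $\|h\|=o(\sqrt\Lambda)$. By (I.15), negligible profiles form a vector space that is closed under uniform limits with a common compact support.

*Step 1: translations.* For a continuous profile $h$, (I.3) and the last claim of Lemma B give

$$E\|\mathsf s_Xh-\mathsf s_{X'}h\|^2\le C_h\,P(|S_N-K|\le c)=o(\Lambda).$$

Let $y,y'$ belong to the support of $X$. Restrict $(X,X')$ to a small neighbourhood of $(y,y')$, which has positive probability. Uniform continuity and (I.15) then show that $\mathsf s_yh-\mathsf s_{y'}h$ is negligible.

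Let $D$ be the set of $t$ such that $\mathsf s_th-h$ is negligible for every continuous profile $h$. It is a closed subgroup of $\mathbb R$ containing all differences of support points. Hence $D=\mathbb R$, or $D=d\,\mathbb Z$ with $d>0$. In the first case set $d=1$.

*Step 2: reduction to one profile.* Fix distinct support points $x_0,x_1$. Choose profiles $A_0,A_1$ so that

$$\widetilde T_z=T_z-A_0-zA_1$$

vanishes for $z=x_0$ and $z=x_1$. Then $\widetilde T_z$ is a linear combination of $\mathsf s_zf$, $\mathsf s_{x_0}f$ and $\mathsf s_{x_1}f$. It is thus a continuous piecewise linear profile with knots $K-z$, $K-x_0$ and $K-x_1$. Its integral is $q(z)=\frac12(z-x_0)(z-x_1)$.

Let $b$ be the tent function of unit integral with knots $K-x_0$ and $K-x_0\pm d$. We claim that

$$\widetilde T_z-q(z)\,b\ \text{ is negligible for each }z\in x_0+D.\tag{I.16}$$

If $D=d\,\mathbb Z$, then $\widetilde T_z$ is a finite combination of translates of $b$ by elements of $D$. The coefficients sum to $q(z)$, and the claim follows.

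If $D=\mathbb R$, take continuous profiles $g,h$ and convolve them in the variable $x-K$. Approximation by Riemann sums shows that $g*h-(\int g)h$ is negligible. By symmetry, so is $(\int g)h-(\int h)g$. Taking $g=b$ and $h=\widetilde T_z$ gives the claim.

*Step 3: the norm of $b$.* For fixed $z\in x_0+D$, (I.15) and (I.16) give

$$|q(z)|\,\|b\|=\|T_z\|+O\big((1+|z|)\sqrt\Lambda\big).$$

Evaluate $\|T_z\|$ by Lemma C and (I.11), and divide by $z^2/2$. Let first $N\to\infty$, then $z\to\infty$ in $x_0+D$, then $\varepsilon\to0$. We obtain $\|b\|^2=\omega+o(\Lambda)$.

*Step 4: conclusion.* Write $\widetilde T_X=U+V$, with $U=\widetilde T_X\mathbf 1\{|X|\le L\}$. By (I.5), $R=\rho(U+V)$. Write $\approx$ when the difference of the two sides, divided by $\Lambda$, tends to zero as $N\to\infty$ and then $L\to\infty$.

We have $E\|\widetilde T_X\|^2=O(\Lambda)$, and $U,V$ have disjoint supports in $X$. So (I.13) gives

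$$R\approx\rho(U)+E\|V\|^2 .$$

Almost surely $X\in x_0+D$. By (I.15), (I.16) and dominated convergence, $\rho(U)=\rho_L\,\omega+o(\Lambda)$. Here $\rho_L$ is the squared $L^2$ distance from $q(X)\mathbf 1\{|X|\le L\}$ to the span of $1$ and $X$. It tends to $(m_4-1-m_3^2)/4$ as $L\to\infty$.

Finally $\|A_0\|+\|A_1\|=O(\sqrt\Lambda)$, so (I.12) and (I.11) give

$$E\|V\|^2\approx E[v(X);|X|>L]\approx\Lambda-m_4\,\omega/4 .$$

Adding the two terms gives $R=\Lambda-\gamma\omega+o(\Lambda)$. ∎

### E. Explicit forms and the smile

**Corollary 2.** The order of magnitude in (i) follows from (I.6) and $R\asymp\Lambda$. If $m_4<\infty$, then $v(z)\le z^4/16$ and (I.11) give $\Lambda\sim m_4\omega/4$ by dominated convergence.

For (ii), note that $v(z)=N^2V_a(z/\sqrt N)$. The function $V_a(z)$ is jointly continuous and at most $Cz^2\min(z^2,1)$. The law of $X/\sqrt N$, divided by $P(|X|>\sqrt N)$, converges vaguely away from $0$ to the measure appearing in (5). By Karamata's theorem, the regions $|z|<\varepsilon$ and $|z|>1/\varepsilon$ contribute $O(\varepsilon^{4-\mu})$ and $O(\varepsilon^{\mu-2})$. Let $\varepsilon\to0$. ∎

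**Formula (6).** For $N=1$, $K=0$ and $z>0$,

$$G_{\pm z}(Z)=\int_0^z(z-y)\mathbf 1\{Z>\mp y\}\,dy .$$

For either sign, the indicators at $y'\le y$ have covariance $\Phi(y')(1-\Phi(y))$. Also

$$\int_y^\infty(z-y)(z-y')z^{-4}dz=\frac1{2y}-\frac{y'}{6y^2}.$$

Setting $y'=ty$ and integrating by parts in $y$,

$$\Psi(0)=\int_0^1(3-t)\int_0^\infty(1-\Phi(y))\Phi(ty)\,dy\,dt=\frac1{2\sqrt{2\pi}}\int_0^1(3-t)\Big(1+\frac{\sqrt{1+t^2}-1}t\Big)dt .$$

The last integral is elementary and gives (6).

**Corollary 3.** Let $s=\sqrt N/a^2$. Since $P(Y>K\pm s)\sim\mathcal P$, we have $v(z)\sim z^4\omega/4$ uniformly in $0<|z|\le s$. For every $z\le K/2$,

$$v(z)\le z^2E(Y-K/2)_+^2\le z^2Ne^{-a^2/8}.$$

By (B) and (I.1),

$$Ne^{-a^2/8}E[X^2;|X|>s]\le Ca^{3(\mu+1)}e^{-a^2/8}J=o(J).$$

With (I.10), this gives $\Lambda\sim m_4(s)\,\omega/4+J$. The same bound shows that $(m_4(\sqrt N)-m_4(s))\,\omega=o(J)$. Theorem 1 now gives (7).

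Integrating (I.2) gives $\operatorname{Var}(S_N-K)_+\sim E(Y-K)_+^2+J$. For $a^2=y\log N$,

$$E(Y-K)_+^2\sim2N\omega/a^2=N^{1-y/2+o(1)},\qquad J=N^{2-\mu/2+o(1)} .$$

Since $\kappa_N=o(N/a^2)$, the last assertion follows. ∎

**Theorem 4.** In the central case $R=o(N)$, so $\mathcal C_\lambda/\sqrt N-E(Z-a)_+\to0$. Both implied volatilities tend to $1$, and so do the right-hand sides of (8).

In the wing case, (I.1), (I.2) and (7) give

$$\frac{\mathcal C_0}K\asymp\frac\omega{a^2}+N\bar F(K),\qquad \frac{\mathcal C_\lambda}K\asymp\frac\omega{a^2}+\frac{\sqrt{\kappa_N\omega}}K+\sqrt{N\bar F(K)} .$$

If $\mu\ge4$, then $\log\kappa_N=o(\log N)$. If $\mu<4$, then $\kappa_N=O(N^2\bar F(\sqrt N))$, so $\kappa_N\omega=o(J)$ by (I.1), and the middle term is dominated by the last. In either case $\kappa_N$ may be replaced by $1$ on the logarithmic scale:

$$\log\frac K{\mathcal C_0}\sim\min\Big\{\frac{a^2}2,\ \mathcal L\Big\},\qquad \log\frac K{\mathcal C_\lambda}\sim\min\Big\{\frac{a^2}2,\ \frac{a^2}4+\log K,\ \frac{\mathcal L}2\Big\}.$$

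With $u=a/\sigma$, we have $E(\sigma Y-K)_+/K=E(Z-u)_+/u$. This tends to zero only if $u\to\infty$, and its logarithm is then equivalent to $-u^2/2$. Hence $\sigma^2\sim a^2/(2\log(K/\mathcal C))$, which is (8). When $a^2\ge2\mathcal L$, the last entry attains each maximum. ∎

### F. Proof of Proposition 5

**(i)** Let $g=E[X\mathsf s_Xf]$. This is a fixed nondecreasing function of $x-K$, with limits $0$ and $1$. By (I.4), $\phi_k^*=M_{k-1}$, where $M_i=E[g(S_{N-1})\mid\mathcal F_i]$ is a martingale.

Put $n_i=E(M_i-M_{i-1})^2$ for $1\le i<N$. Then $2n_i$ is the mean square of

$$E\big[g(X+S_{N-2})-g(X'+S_{N-2})\mid X,X',\mathcal F_{i-1}\big].$$

So $n_i$ is nondecreasing in $i$. By the central limit theorem, $\sum_in_i=\operatorname{Var}g(S_{N-1})=\omega+o(1)$.

By (I.4), the best constant position in a block is the value of $M$ at its start. Block $j$ therefore adds $\sum_{(j-1)\tau<i<j\tau}(j\tau-i)\,n_i$ to the risk.

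Let $v_j$ be the sum of the $n_i$ over $(j-1)\tau<i\le\min(j\tau,N-1)$, with $v_0=0$. By monotonicity, the contribution of block $j$ is at least $\frac{\tau-1}2v_{j-1}$. It is at most $\frac{\tau-1}2v_j$ by Chebyshev's sum inequality, except in the last block, where it is at most $(\tau-1)v_j$. For that block,

$$v_{N/\tau}\le E\big(g(S_{N-1})-\mathbf 1\{S_{N-\tau}>K\}\big)^2\to0,$$

because $\tau=o(N)$. Summing over $j$ proves (i).

**(ii)** By (I.4) and (I.14), the strategy $\psi_k=\Pi_kf'$ satisfies $\sum_kE(\psi_k-\phi_k^*)^2=o(\Lambda)$. It remains to compare $\psi$ with the Gaussian delta.

Let $Q=E[X^2\min(|X|,\sqrt N)]$. Bikelis' inequality [18] implies, for $1\le n\le N$,

$$|P(S_n\le x\sqrt n)-\Phi(x)|\le CQ\,n^{-1/2}(1+|x|)^{-2}.$$

The Kolmogorov–Rogozin inequality [19] bounds by $C\sqrt{n/k}$ the probability that $S_{k-1}$ lies in any given interval of length $\sqrt n$. For $n=N-k\ge1$ we get

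$$E\big(\psi_k-\Phi((S_{k-1}-K)/\sqrt n)\big)^2\le CQ^2(nk)^{-1/2}.$$

The sum over $k$ is $O(Q^2)$. Replacing $n$ by $n+1$ inside $\Phi$, and including $k=N$, adds $O(1)$. For every $L$, Cauchy–Schwarz and (I.6) give

$$Q\le L+C\sqrt{\Lambda\,E[X^2;|X|>L]} .$$

Since $\Lambda\to\infty$, we have $Q^2+1=o(\Lambda)$, and (I.4) proves (ii).

**(iii)** The optimal error $E\Delta W-\Delta W$ is the sum over $k$ of

$$\Pi_k\big(T_y-ET_X-yE[XT_X]\big)\Big|_{y=X_k}.$$

The terms in $E[XT_X]$ have total variance $o(\Lambda)$, by (I.14). Split $T_y$ at $|y|=\varepsilon\sqrt N$.

The centred contribution of the small increments is a martingale. By Lemma B(2) and Karamata's theorem, its variance is at most

$$C\,E[X^4+X^2;|X|\le\varepsilon\sqrt N]\le C\varepsilon^{4-\mu}\Lambda .$$

No large increment occurs with probability tending to one, since $NP(|X|>\varepsilon\sqrt N)\to0$. The compensator of the large increments has mean square at most

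$$N\big\|E[T_X;|X|>\varepsilon\sqrt N]\big\|^2\le NP(|X|>\varepsilon\sqrt N)\,E\|T_X\|^2=o(\Lambda).$$

Apply Chebyshev's inequality and let $\varepsilon\to0$. ∎

## References

[1] F. Black, M. Scholes, *J. Polit. Econ.* 81 (1973) 637.

[2] J.-P. Bouchaud, D. Sornette, *J. Phys. I France* 4 (1994) 863.

[3] J.-P. Bouchaud, G. Iori, D. Sornette, Real-world options: smile and residual risk, arXiv:cond-mat/9509095.

[4] H. Föllmer, D. Sondermann, in *Contributions to Mathematical Economics* (1986) 205; M. Schweizer, *Math. Oper. Res.* 20 (1995) 1.

[5] F. Hubalek, J. Kallsen, L. Krawczyk, *Ann. Appl. Probab.* 16 (2006) 853.

[6] K. Pinn, Minimal variance hedging of options with Student-t underlying, arXiv:cond-mat/9907421.

[7] D. Bertsimas, L. Kogan, A. Lo, *J. Financ. Econ.* 55 (2000) 173; E. Gobet, E. Temam, *Finance Stoch.* 5 (2001) 357.

[8] J.-P. Bouchaud, M. Potters, *Theory of Financial Risk and Derivative Pricing*, Cambridge University Press, 2003.

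[9] A. Černý, *Mathematical Techniques in Finance*, 2nd ed., Princeton University Press, 2009.

[10] A. Černý, S. Denkl, J. Kallsen, Hedging in Lévy models and the time step equivalent of jumps, arXiv:1309.7833.

[11] A. Tanaka, The cost of minimal completeness: Gamma-to-Delta aliasing in discrete markets, arXiv:2611.06692.

[12] P. Gopikrishnan, M. Meyer, L. A. N. Amaral, H. E. Stanley, *Eur. Phys. J. B* 3 (1998) 139.

[13] N. N. Taleb, *Statistical Consequences of Fat Tails*, arXiv:2001.10488, §20.1.

[14] S. V. Nagaev, *Ann. Probab.* 7 (1979) 745; restated as Theorem 3.5 in T. Mikosch, J. Yslas, arXiv:1904.04607.

[15] P. Hall, *Rates of Convergence in the Central Limit Theorem*, Pitman, 1982.

[16] S. Benaim, P. Friz, *Math. Finance* 19 (2009) 1; R. Baviera, M. D. Massaria, Smile asymptotics for Bachelier implied volatility, arXiv:2506.08067.

[17] N. Bingham, C. Goldie, J. Teugels, *Regular Variation*, Cambridge University Press, 1987.

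[18] A. Bikelis, *Litovsk. Mat. Sb.* 6 (1966) 323; L. H. Y. Chen, Q.-M. Shao, *Probab. Theory Relat. Fields* 120 (2001) 236.

[19] V. V. Petrov, *Limit Theorems of Probability Theory*, Oxford University Press, 1995.
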